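\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\def\bar{\overline}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IW}{IW}
\newcommand{\FN}{F_N}
\newcommand{\G}{\mathbf G}
\newcommand{\Z}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Legalizing maps and ideal Whitehead graphs]{Legalizing maps and ideal Whitehead graphs for free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which gate structures with at least three gates at every vertex admit a positive legalizing train track morphism. Using such morphisms we determine, in every rank, which graphs are ideal Whitehead graphs of ageometric fully irreducible automorphisms.
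\end{abstract}

\maketitle

\section{Introduction}

An outer automorphism $\phi$ of the free group $\FN$ is {\em iwip}, or {\em fully irreducible}, if none of its positive powers preserves the conjugacy class of a proper free factor. By \cite{BH} it is represented by a train track map $f:\Gamma\to\Gamma$, which sorts the edges at each vertex into {\em gates}. If $f$ has no periodic indivisible Nielsen path (INP), then the singularities of $\phi$ can be read from this gate structure $\G(f)$.

Coulbois and Lustig \cite[Theorem~1.1]{CL1} showed how to reach this situation by a perturbation. Suppose that $f$ represents an iwip automorphism and has positive transition matrix, and that $g$ is a gate-stable {\em legalizing} train track morphism for $\G(f)$ (see \S\ref{sec:notation}; all train track morphisms in this paper are homotopy equivalences). Then $f\circ g$ has no periodic INP, and it represents an iwip automorphism whose stable index list is the gate index list of $f$. Both maps are hypotheses of their theorem. In \cite{CL2} suitable maps are built by hand, on graphs designed for each index list.

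We drop the hypotheses on $f$, construct $g$, and obtain a finer invariant than the index list.

\begin{thm}\label{thm:gates}
Let $\Gamma$ be a graph of rank $N$, and let $\G$ be a gate structure with at least three gates at every vertex. Assume:
\begin{enumerate}
\item[(A)] Some gate contains two distinct edges which are not inverse to each other.
\item[(B)] For any oriented edges $e,e'$ some legal path begins with $e$ and ends with $e'$.
\end{enumerate}
Then there is a gate-stable legalizing train track morphism $g:\Gamma\to\Gamma$ with positive transition matrix such that, for every train track morphism $f:\Gamma\to\Gamma$ with respect to $\G$:
\begin{enumerate}
\item The map $f\circ g$ represents an iwip automorphism $\phi\in\Out(\FN)$.
\item It has no periodic INP, and $\G(f\circ g)=\G$.
\item The ideal Whitehead graph of $\phi$ has one component for each $f$-periodic vertex $v$, namely the complete graph on the gates at $v$. In particular, the stable index list of $\phi$ is the list of gate indices at these vertices.
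\end{enumerate}
Conversely, if (A) or (B) fails, then no legalizing train track morphism with respect to $\G$ has a primitive transition matrix.
\end{thm}

Thus, for such gate structures, (A) and (B) hold whenever the theorem of Coulbois and Lustig can be applied. Condition (B) does not follow from the existence of an iwip $f$. The Tribonacci map $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$ has gates $\{a,b,c\}$, $\{\bar a\}$, $\{\bar b\}$, $\{\bar c\}$, and no legal path leads from $\bar a$ to $a$.

The {\em ideal Whitehead graph} $\IW(\phi)$ in statement (3) was introduced by Handel and Mosher \cite{HM}. Its edges are the singular leaves of the attracting lamination, and its vertices are their endpoints, both modulo $\FN$. A component with $k$ vertices contributes $\frac k2-1$ to the stable index list. Accordingly, for a graph $W$ with $n$ vertices and $\ell$ components we set
\[
\ind(W):=\frac n2-\ell .
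\]
The sum of the stable index list of an iwip automorphism lies between $\frac12$ and $N-1$ \cite{GJLL}, and the automorphism is {\em ageometric} if the sum is at most $N-\frac32$. These are exactly the iwip automorphisms which, up to a power, can be represented without periodic INPs.

Handel and Mosher asked which graphs occur as $\IW(\phi)$ in a given rank (see \cite{HM} and \cite[Question~1.1]{P3}). This is a free group analogue of the problem solved by Masur and Smillie \cite{MS} for pseudo-Anosov maps. We answer it for all ageometric automorphisms.

The {\em windmill} $M(s,p,r)$ consists of $s$ single edges, $p$ paths of length two and $r$ triangles, glued at one common vertex; the paths are attached by an endpoint. The {\em bull} is a triangle with one pendant edge at each of two of its vertices. We call {\em exceptional} the following graphs:
\begin{itemize}
\item the windmills $M(s,p,r)$ with $s\geq4$ even,
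\item the windmills $M(2,p,r)$ with $r\geq1$,
\item the bull.
\end{itemize}

\begin{thm}\label{thm:graphs}
Let $N\geq3$. A non-empty finite simple graph $W$ is the ideal Whitehead graph of an ageometric iwip automorphism of $\FN$ if and only if all its components have at least three vertices and one of the following holds:
\begin{enumerate}
\item $\ind(W)\leq N-2$, or
\item $\ind(W)=N-\frac32$ and $W$ is not exceptional.
\end{enumerate}
In these cases there are a graph of rank $N$, a gate structure whose gates are the vertices of $W$, and a gate-stable legalizing morphism $g$ with the following property. If $f$ is any gate-stable train track morphism whose edge images cross only gate turns given by edges of $W$, then $f\circ g$ has no periodic INP and represents an iwip automorphism with ideal Whitehead graph $W$.
\end{thm}

So three graphs are excluded in rank $3$, and $\frac12(N-2)(N+1)$ graphs in each rank $N\geq4$.

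The closest earlier results are due to Pfaff, and concern connected graphs with $2N-1$ vertices. She proved that the star never occurs \cite{P1}, that the complete graph always occurs \cite{P2}, and that in rank $3$ exactly eighteen of the twenty-one candidates occur \cite{P3}. A gluing construction gives further examples in higher rank, including some with cut vertices \cite{P4}. The union of $2N-3$ triangles is realized in \cite{AKP}, and the graphs which carry it in rank $3$ are studied in \cite{GP}. Automata for a given ideal Whitehead graph are described in \cite{P5}. The index realization theorem of \cite{CL2} follows from Theorem~\ref{thm:graphs} by taking unions of complete graphs.

Two cases are not treated here. Theorem~\ref{thm:gates} says nothing about gate structures with a vertex that has only two gates. Theorem~\ref{thm:graphs} says nothing about index $N-1$, where periodic INPs cannot be avoided.

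The proofs rest on two observations. By compactness it is enough to legalize infinite long turns one at a time (\S\ref{sec:compact}). And a single long turn can be legalized by one edge, provided that an end of this edge is free to travel through the rest of the graph (\S\ref{sec:mobile}). The last three sections determine when this can be arranged.

\section{Notation and conventions}\label{sec:notation}

We follow the terminology of \cite{CL1}. The graphs $\Gamma$ which carry train track maps are finite and connected, and have no vertices of valence $1$. An immersion between such graphs which is a homotopy equivalence is a homeomorphism \cite{St}. Edges are oriented, and $\bar e$ is the inverse of $e$; the pair is counted once in the number of edges. A path {\em crosses} $e$ if it contains $e$ or $\bar e$, and otherwise it {\em avoids} $e$.

A {\em gate structure} partitions the edges issuing from each vertex into gates. We write $o(e)$ for the gate which contains $e$, and $t(e):=o(\bar e)$. We say that $e$ {\em starts} at $o(e)$ and {\em ends} at $t(e)$, and write $e:o(e)\to t(e)$. The same notation is used for paths. A path $e_1e_2\ldots$ is {\em legal} if $t(e_i)\neq o(e_{i+1})$ for all $i$. The pairs $\{t(e_i),o(e_{i+1})\}$ are its {\em gate turns}.

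A {\em train track morphism} is a homotopy equivalence which maps vertices to vertices, edges to non-trivial paths, and legal paths to legal paths. It is necessarily onto. It is {\em gate-stable} if it fixes all vertices and gates, and {\em positive} if the image of each edge crosses every edge. A composition with a positive factor is positive.

A {\em long turn} is a pair $(\gamma,\gamma')$ of infinite legal paths with the same initial vertex and distinct first edges. It is {\em illegal} if $o(\gamma)=o(\gamma')$, and {\em legal} otherwise. For a train track morphism $f$, bounded cancellation gives a bound $C(f)$ for the length of the maximal common initial subpath of $f(\gamma)$ and $f(\gamma')$. Deleting this subpath yields the {\em $f$-image} of the long turn. We call $f$ {\em legalizing} if all $f$-images are legal. In \cite{CL1} the branches are finite; since finite legal paths can be prolonged, the notion of a legalizing map is the same. Images are compatible with composition, and legal long turns have legal images. Hence a composition with a legalizing factor is legalizing.

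For a train track map $f$, two edges at a vertex lie in the same gate of $\G(f)$ if their images under some power of $f$ begin with the same edge. The {\em gate-Whitehead-graph} of $f$ at $v$ has the gates of $\G(f)$ at $v$ as vertices, and the gate turns at $v$ of all the paths $f^k(e)$ as edges. We use the following known facts.

\begin{prop}\label{prop:known}
Let $f$ be an expanding train track representative of $\phi\in\Out(\FN)$.
\begin{enumerate}
\item The map $f$ has no periodic INP if and only if all its sufficiently high powers are legalizing for $\G(f)$ \cite[Corollary~6.5]{CL1}.
\item Suppose that $f$ has no periodic INP. Then $\phi$ is iwip if and only if the transition matrix is primitive and all gate-Whitehead-graphs are connected (\cite[Proposition~5.1]{JL}, \cite[\S4]{CL1}).
\item Suppose in addition that $\phi$ is iwip. Then $\phi$ is ageometric, and $\IW(\phi)$ is the disjoint union of the gate-Whitehead-graphs at the periodic vertices with at least three gates. The stable index list is the list of gate indices at these vertices (\cite{HM}, \cite[\S2]{P1}, \cite[\S8]{CL1}).
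\end{enumerate}
Every ageometric iwip automorphism has a positive power with such a representative, and $\IW(\phi)$ is invariant under conjugation and positive powers.
\qed
\end{prop}

Statement (3) is usually phrased with periodic directions. This gives the same graph, since a suitable power of $f$ sends each gate at a periodic vertex to the unique periodic direction in it.

\section{Tracks and slides}\label{sec:tracks}

The following is a version, at the level of gates, of the lamination train track structures of \cite{P1}.

\begin{defn}
(1) A {\em pattern} is a non-empty finite simple graph $W$ whose components have at least three vertices. We write $x\sim y$ for adjacency in $W$. A pattern is {\em complete} if all its components are complete graphs.

\smallskip\noindent
(2) A {\em track} $\tau$ over $W$ is a graph with a gate structure whose gates are identified with the vertices of $W$, so that the gates at each vertex of the graph form one component of $W$.

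\smallskip\noindent
(3) A path is {\em admissible} if all its gate turns are edges of $W$. A {\em circuit} is a non-trivial admissible path $\omega$ with $t(\omega)\sim o(\omega)$.

\smallskip\noindent
(4) A set $R$ of oriented edges is {\em transitive} if it is the set of oriented edges of some circuit. A subgraph is transitive if the set of all its oriented edges is.
\end{defn}

We specify a track by listing its edges $x\to y$. If it has $E$ edges and rank $N$, and if $W$ has $n$ vertices, then
\begin{equation}\label{eq:excess}
2E-n=2\bigl(N-1-\ind(W)\bigr).
\end{equation}
A gate structure as in Theorem~\ref{thm:gates} is the same thing as a track over a complete pattern. In that case admissible means legal, and (B) says that the track is transitive.

\begin{defn}
A {\em morphism} $f:\tau\to\tau'$ of tracks over $W$ is a homotopy equivalence which maps each edge $x\to y$ to an admissible path $x\to y$. It {\em takes} an edge of $W$ if this edge is a gate turn of some $f(e)$. Two tracks are {\em equivalent} if there are morphisms in both directions. A track is {\em good} if it has a self-morphism which is positive, legalizing, and takes every edge of $W$.
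\end{defn}

\begin{rem}\label{rem:equiv}
Morphisms preserve gate turns. So they are train track morphisms, they map circuits to circuits, and a composition takes every edge of $W$ taken by one of its factors. Consequently, a track equivalent to a good track is good, and a track equivalent to a transitive track is transitive.
\end{rem}

The next statement is proved along the lines of \cite[Theorem~1.1]{CL1}, with all requirements moved from $f$ to $g$.

\begin{prop}\label{prop:perturb}
A good track $\tau$ over $W$, with gate structure $\G$, has a positive legalizing self-morphism $g$ with the following properties. For every train track morphism $f$ with respect to $\G$, the map $f\circ g$ has no periodic INP, satisfies $\G(f\circ g)=\G$, and represents an iwip automorphism $\phi$. If $f$ is a morphism of tracks, then $\IW(\phi)\cong W$. If $W$ is complete, then $\IW(\phi)$ consists of the components of $W$ at the $f$-periodic vertices.
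\end{prop}

\begin{proof}
Let $g_0$ be as in the definition of a good track, and set $g=g_0^2$. The $g_0$-images of two edges in one gate begin with the same edge, since otherwise some long turn would have an illegal image. Hence the maps $h=f\circ g$ and $h'=g_0\circ f\circ g_0$ satisfy $\G(h)=\G(h')=\G$. Both are positive and legalizing, so they have no periodic INP.

Each path $h'(e)$ contains all the paths $g_0(e')$, up to orientation. So the gate-Whitehead-graph of $h'$ at each vertex contains the corresponding component of $W$, and is connected. It equals that component if $f$ is a morphism of tracks or if $W$ is complete. The maps $h'$ and $f$ agree on vertices, and $h$ and $h'$ represent conjugate outer automorphisms. Now apply Proposition~\ref{prop:known} to $h'$.
\end{proof}

All our morphisms are built from one operation, which is a sequence of proper full folds.

\begin{defn}
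Let $a$ be an oriented edge of $\tau$, let $\pi$ be a non-trivial admissible path which starts at $o(a)$ and avoids $a$, and let $z\sim t(\pi)$. Let $\tau'$ be obtained by moving the start of $a$ to $z$. The {\em slide of $a$ along $\pi$ to $z$} is the morphism $\tau\to\tau'$ given by $a\mapsto\pi a$, all other edges being fixed. If $z=o(a)$, then $\tau'=\tau$, and we say that $a$ slides {\em around} the circuit $\pi$.
\end{defn}

The old gate $o(a)$ still contains the first edge of $\pi$, so $\tau'$ is a track over $W$. A homotopy inverse is given by $a\mapsto\bar\pi a$.

\begin{rem}\label{rem:walk}
Let $R$ be a transitive set which contains neither $a$ nor $\bar a$, with $o(a)\in o(R)$. Following a circuit through $R$, we can slide $a$ to any gate of $o(R)$, and also back again. We call such a slide a {\em walk} of $a$ in $R$. It leads to an equivalent track.
\end{rem}

\begin{lem}\label{lem:choice}
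Let $(a\gamma,e\gamma')$ be an illegal long turn with $e\neq\bar a$. Let $s$ be a slide of $a$ along a path $e\pi$, where $\pi$ may be trivial, and let $z$ be the gate at which $\pi a$ starts in the new track. If $z\neq o(\gamma')$, then the $s$-image of the long turn is legal. If $\pi$ is trivial, the $s$-image is $(a\,s(\gamma),s(\gamma'))$ in any case.
\end{lem}

\begin{proof}
After deleting $e$ we are left with $\pi a\,s(\gamma)$ and $s(\gamma')$, which start at $z$ and at $o(\gamma')$. For the last claim, note that no edge has an $s$-image which begins with $a$.
\end{proof}

We call $z$ the {\em second gate} of the slide. Given two such slides with different second gates, at least one legalizes the long turn.

\section{One long turn at a time}\label{sec:compact}

\begin{prop}\label{prop:criterion}
A track $\tau$ over $W$ is good if it satisfies:
\begin{enumerate}
\item[(P)] Some self-morphism is positive.
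\item[(W)] Each edge of $W$ is taken by some self-morphism.
\item[(L)] Each illegal long turn has a legal image under some morphism from $\tau$ to an equivalent track.
\end{enumerate}
\end{prop}

\begin{proof}
By composing with a morphism back to $\tau$, we may assume that the morphisms in (L) are self-morphisms. The long turns form a compact space in the product topology. Whether the $g$-image of a long turn is legal depends only on the first $C(g)+1$ edges of its branches. Hence there are finitely many self-morphisms $g_1,\ldots,g_k$ such that each long turn has a legal image under one of them. After postcomposing with a positive self-morphism, each $g_i$ at least doubles the length of every legal path.

We conclude as in \cite[Proposition~7.1]{CL1}. Choose an integer $C>\max_i C(g_i)$, and call two long turns {\em similar} if their branches agree in the first $C$ edges. There are finitely many similarity classes, and legality depends only on the class. Under $g_i$ the first $C$ edges of a branch produce at least $2C$ edges, of which fewer than $C$ are deleted. So $g_i$ maps similar long turns to similar ones.

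Let $g$ be a product of the $g_i$. If some class has an illegal $g$-image, choose $g_i$ which legalizes that image. Then fewer classes have an illegal image under $g_i\circ g$ than under $g$. After finitely many steps we reach a legalizing self-morphism. It remains to compose it with the self-morphisms given by (P) and (W).
\end{proof}

\section{A travelling edge}\label{sec:mobile}

An oriented edge $a$ is a {\em pointer} if $o(a)$ contains an edge other than $a$ and $\bar a$. Condition (A) says that a pointer exists. We write $\tau-a$ for the subgraph obtained by deleting $a$ and $\bar a$.

\begin{lem}\label{lem:positive}
Let $R$ be a transitive set of oriented edges of $\tau-a$ which contains at least one orientation of each edge of $\tau-a$. Assume that $o(a)\in o(R)$, and that $t(a)$ has a neighbor in $o(R)$. Then (P) holds. Moreover, every edge $xy$ of $W$ with $x\in t(R)\cup\{t(a)\}$ and $y\in o(R)$ is taken by a self-morphism.
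\end{lem}

\begin{proof}
The maps below are analogues of those in \cite[\S4]{CL2}. Let $y\in o(R)$ be a neighbor of $t(a)$, and let $b$ be an edge of $\tau-a$. Follow a circuit through $R$ from $y$ until it first crosses $b$. With the appropriate orientation of $b$ this gives an admissible path $\pi b$ in $R$, where $\pi$ avoids $b$. Walk $a$ to $o(b)$, slide $b$ around the circuit $a\pi$, and walk $a$ back. This is a self-morphism under which the image of $b$ crosses $a$.

Under any composition of slides the image of an edge crosses that edge. So, composing the above maps for all $b$, we get a self-morphism $h_1$ such that every $h_1(e)$ crosses $a$. Let $h_2$ slide $a$ around a circuit through all of $R$. Then $h_2\circ h_1$ is positive.

If $b\in R$ starts at $y$ and $\pi$ is trivial, the self-morphism of the first paragraph takes the edge of $W$ between $t(a)$ and $y$. If $x\in t(R)$, $y\in o(R)$ and $x\sim y$, then some circuit in $R$ starts at $o(a)$ and has $\{x,y\}$ as a gate turn, and we slide $a$ around it.
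\end{proof}

Let $a$ be a pointer. A gate is {\em occupied} if it contains an edge of $\tau-a$. All gates are occupied, except possibly $t(a)$. An oriented edge $e$ of $\tau-a$ is a {\em fork} if $t(e)$ has at least two occupied neighbors.

\begin{prop}\label{prop:mobile}
Let $a$ be a pointer of $\tau$ such that $\sigma=\tau-a$ is transitive. Then $\tau$ is good if one of the following holds:
\begin{enumerate}
\item[(a)] every circuit in $\sigma$ contains a fork;
\item[(b)] the pattern $W$ is complete.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:positive} gives (P) and (W). To prove (L) we may freely walk $a$ in $\sigma$, and also $\bar a$ if $t(a)$ is occupied. Indeed, this leads to equivalent tracks which satisfy the hypotheses with the same $\sigma$.

\smallskip\noindent
{\em Step 1. We may assume that the given illegal long turn is $(a\gamma,e\gamma')$, with $e$ in $\sigma$.}

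If its first edges are $\bar a$ and an edge of $\sigma$, then $\bar a$ is a pointer too, and we exchange the names of $a$ and $\bar a$. If they are $a$ and $\bar a$, we slide $\bar a$ around a circuit $\omega$ in $\sigma$. The image then has the form
\begin{equation}\label{eq:omega}
(a\ldots,\ \omega\ldots).
\end{equation}

Suppose finally that both first edges $e,e'$ lie in $\sigma$, and let $x$ be their gate. Walk $a$ to $x$; this does not change the first edges. As $\sigma$ is transitive, there is a path $\pi$ in $\sigma$, possibly trivial, such that $a\pi$ is a circuit. Choose $\pi$ as short as possible. No edge of $\pi$ starts at $x$, or we could stop before it. At most one edge of $\pi$ ends at $x$, or we could omit the part after the first such edge up to and including the second. Hence $\pi$ avoids one of $e,e'$, say $e'$. Slide $e'$ around $a\pi$. The image long turn has first edges $e$ and $a$, also when $e'=\bar e$.

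\smallskip\noindent
{\em Step 2. The pointer follows the other branch.}

Slide $a$ along $e$ to an occupied neighbor $z$ of $t(e)$. This is reversible by a walk. If $e$ is a fork, we can choose $z\neq o(\gamma')$, and by Lemma~\ref{lem:choice} the image is legal. If $e$ is not a fork, then $z$ is unique. The image is then either legal, or an illegal long turn $(a\ldots,e_2\ldots)$ with $o(e_2)=z$, where $e_2$ lies in $\sigma$ or equals $\bar a$.

Assume (a), and repeat this step as long as the image is illegal and its new edge lies in $\sigma$. The successive edges $e,e_2,e_3,\ldots$ form an admissible path in $\sigma$. By (a), such a path cannot repeat an edge before it meets a fork. So we arrive either at a legal long turn, or at one with first edges $a$ and $\bar a$. In the latter case we pass to \eqref{eq:omega} and resume. The pointer now follows $\omega$, which is not altered by slides of $a$ and contains a fork. Hence we reach a legal long turn.

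Assume (b), and suppose that $e$ is not a fork. Then $t(a)$ is not occupied, and $t(e)$ lies in a triangle component $\{t(a),y,y'\}$ of $W$, say $t(e)=y'$. After one step the long turn is legal, or it has first edges $a$ and $e_2\in\sigma$, both starting at $y$. By transitivity some admissible path in $\sigma$ starts and ends at $y'$. Let $\pi$ be a shortest one. Since $y'$ is the only occupied neighbor of $y$, an edge of $\pi$ starting or ending at $y$ would allow us to shorten $\pi$. So $\pi$ avoids $e_2$. We can thus slide $e_2$ around either of the circuits $a$ and $a\pi$. The second gates are $y$ and $y'$, so one of these slides legalizes the long turn.
\end{proof}

\section{Gate structures with a legalizing map}\label{sec:gates}

In this section $W$ is complete. Let $\sigma$ be either $\tau$, or a connected component of $\tau-a$ for a pointer $a$. At each of its vertices $\sigma$ has edges in at least three gates, except possibly at the terminal vertex of $a$, where it has edges in at least two.

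\begin{defn}
A {\em trap} of $\sigma$ is a non-empty set $X$ of gates, at pairwise distinct vertices of $\sigma$, such that every edge of $\sigma$ which starts at a neighbor of a gate of $X$ ends in $X$. We denote the set of these edges by $R_X$.
\end{defn}

A legal path in $\sigma$ which enters $R_X$ stays in $R_X$, and $R_X$ contains no edge together with its inverse. We regard $R_X$ as a directed graph on the vertices which carry a gate of $X$. All out-degrees are at least $2$, except that one of them may be $1$ if $\sigma\neq\tau$. If $X$ is minimal under inclusion, then $R_X$ is strongly connected, because the vertices reachable from a given one again define a trap.

\begin{lem}\label{lem:trap}
The graph $\sigma$ is transitive if and only if it has no trap.
\end{lem}

\begin{proof}
A trap prevents transitivity, by the remarks above. Conversely, let $R$ be a minimal non-empty set of oriented edges which is closed under legal continuation. Every edge has a legal continuation, so by minimality $R$ is the edge set of a circuit $\omega$. If $t(R)$ is not a trap, then two edges $e,e'\in R$ end at distinct gates of one vertex. Then $\bar{e'}\in R$, so $\bar\omega$ lies in $R$ too. At every vertex visited by $\omega$ there are now edges of $R$ ending at two distinct gates, and so all edges starting there lie in $R$. As $\sigma$ is connected, $R$ contains all its oriented edges.
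\end{proof}

\begin{prop}\label{prop:reduce}
Let $\tau$ be a transitive track over a complete pattern, and assume that it has a pointer. Then some equivalent track has a pointer whose complement is transitive.
\end{prop}

\begin{proof}
By Remark~\ref{rem:equiv} we may pass to equivalent tracks. Call a pointer a {\em petal} if it starts and ends at two distinct gates of the same vertex.

\smallskip\noindent
{\em Step 1. We may assume that there is a petal.}

Let $a$ be a pointer, and let $\sigma$ be the component of $\tau-a$ which contains $o(a)$. Suppose that $\sigma$ is transitive. If $a$ is non-separating, we are done. Otherwise we walk $a$ in $\sigma$ to the start of a non-separating edge of $\sigma$. That edge is now a non-separating pointer, and we begin again with it.

So we may assume that $\sigma$ has a minimal trap $X$. The directed graph $R_X$ has at least $2|X|-1$ edges. A spanning tree directed towards some root and a spanning tree directed away from it use at most $2|X|-2$ of them. Let $b\in R_X$ lie in neither tree. If $R_X\neq\{b\}$, then the inverses of the other edges of $R_X$ form a transitive set whose set of starting gates is $X$. We walk $\bar b$ in this set to the gate of $X$ adjacent to $o(b)$, and $\bar b$ becomes a petal.

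If $R_X=\{b\}$, then $b$ joins two distinct gates of one vertex, and the only other gate there is $\{\bar a\}$. As $o(a)$ lies in $\sigma$, the edge $a$ or another edge of $\sigma$ shares a gate with $b$ or $\bar b$. So $b$ or $\bar b$ is a petal.

\smallskip\noindent
{\em Step 2.} Let $a:y\to q$ be a petal at a vertex $v$, and let $e\neq a$ start at $y$. The graph $\tau-a$ is connected, so we are done unless it has a minimal trap $X$. Since $X$ is not a trap of $\tau$, it contains a gate $x$ at $v$, and $x\neq y,q$. In particular $e\in R_X$.

Suppose first that $|X|\geq2$. The edge $e$ is a pointer, and it is non-separating as it lies on a directed cycle of $R_X$. We claim that $\tau-e$ is transitive. Otherwise let $X'$ be a trap of $\tau-e$. The edge $a$ shows that $x\notin X'$. It follows that $X\cap X'=\emptyset$: a shortest directed path in $R_X$ from a vertex with a common gate to $v$ avoids $e$, so all its edges would end in $X\cap X'$.

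Next, let $w\neq v$ be a vertex of $R_X$. If $X'$ had a gate at $w$, then an edge starting at a third gate of $w$ would end in $X\cap X'$. So $X'$ has no gate at $w$. But $X'$ is not a trap of $\tau$, so it has a gate at an endpoint of $e$, and this endpoint must be $v$. Thus $x$ is a neighbor of a gate of $X'$. Some edge $d\in R_X$ runs from a vertex $w\neq v$ to $x$. Then $\bar d$ ends in $X'$, at $w$. This contradiction proves the claim.

\smallskip\noindent
{\em Step 3.} Suppose now that $X=\{x\}$. Then $e:y\to x$ is a petal too. By Step~2 applied to $e$, we are done unless $\tau-e$ has a trap consisting of one gate at $v$, different from $y$. The edge $a$ shows that this gate is $q$. Hence every edge at $v$ other than $a$ and $e$ joins $q$ and $x$. So $\tau$ is a rose with three gates $x,y,q$. There is at least one edge $d:q\to x$, since otherwise $\{y\}$ would be a trap of $\tau$.

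Slide $a$ along $e$ to $q$. The new track is equivalent to $\tau$, as we can slide $a$ along $d$ back to $y$. In it $d$ is a pointer, and its complement has no trap: the edge $a:q\to q$ rules out $\{x\}$ and $\{y\}$, and $e$ rules out $\{q\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
If (A) and (B) hold, then the track is good by Propositions~\ref{prop:reduce} and \ref{prop:mobile}, and Proposition~\ref{prop:perturb} gives (1)--(3).

Conversely, let $h$ be a legalizing train track morphism with primitive transition matrix. After passing to a power it is positive.

Suppose that (A) fails, so that each gate has the form $\{e\}$ or $\{e,\bar e\}$. For each gate of the second kind, fold the maximal initial segments of $e$ and $\bar e$ which have the same $h$-image. The induced map from the folded graph to $\Gamma$ is an immersion, and hence a homeomorphism. Each non-trivial fold creates a new vertex of valence $3$, while the old vertices keep valence at least $3$. So there is no such fold, and $h$ is a homeomorphism. This contradicts positivity.

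Suppose that (B) fails. Let $X$ be a minimal trap, and let $\omega$ be a circuit with edge set $R=R_X$. The circuit $h(\omega)$ crosses every edge, so it or its inverse enters $R$, and thus lies in $R$. Hence $h^2$ maps paths in $R$ to paths in $R$. Since $|R|\geq2|X|$, two edges of $R$ end at the same gate. Their inverses begin an illegal long turn whose branches lie in $\bar R$. The branches of its $h^2$-image lie in $\bar R$ too, so they both start in $X$, and therefore at the same gate. Thus $h$ is not legalizing.
\end{proof}

\section{Good tracks over a given pattern}\label{sec:realize}

We write $P_3$ for the path with three vertices. Subgraphs of $W$ need not be induced.

\begin{prop}\label{prop:generic}
Let $W$ be a pattern with $n$ vertices, and let $E$ be an integer with $2E-n\geq1$. If $2E-n=1$, assume that $W$ contains a $4$-cycle or two disjoint copies of $P_3$. Then there is a good track over $W$ with $E$ edges.
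\end{prop}

\begin{proof}
We begin with a small transitive graph, on a set $U_0$ of gates. If $2E-n=1$, we use one of the following:
\begin{itemize}
\item for a $4$-cycle $x_1x_2x_3x_4$, the edges $x_1\to x_3$ and $x_2\to x_4$;
\item for disjoint paths $ycz$ and $y'c'z'$, the edges $y\to z$, $y'\to z'$ and $c\to c'$.
\end{itemize}
If $2E-n\geq2$, we choose any path $ycz$ in $W$, and use one edge $y\to z$ together with $j=\lfloor E-n/2\rfloor\geq1$ edges $c\to c$. In each case the graph is transitive, and one of its edges ends at a gate with two neighbors in $U_0$.

Let $V$ be the set of all gates. If $|V\smallsetminus U_0|$ is even, put $U=V$. Otherwise put $U=V\smallsetminus\{q\}$, where $q\notin U_0$ is chosen as follows. If some component of $W$ misses $U_0$, let $q$ be a non-separating vertex of it. If not, let $q$ be at maximal distance from $U_0$. In all cases every gate of $U$ has a neighbor in $U$.

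We now add the gates of $U\smallsetminus U_0$ in pairs. Choose a maximal matching in the subgraph of $W$ which they span. For each matched pair $u\sim u'$, replace some edge $x\to x'$ with $x\neq x'$ by two edges $x\to u$ and $u'\to x'$. This subdivides circuits, and so preserves transitivity. The remaining gates of $U$ are even in number and pairwise non-adjacent, so each has a neighbor which is already in use. Join them in pairs by new edges. Each new edge can be entered from the previous graph and left towards it, in both directions. So the resulting graph $\sigma$ is transitive.

Let $\tau$ be obtained by adding an edge $a$ which starts anywhere in $U$, and which ends at $q$ if $U\neq V$ and anywhere otherwise. In the first two cases $U\neq V$, and $\tau$ has $n+1$ oriented edges. In the third case it has $n+2j$ of them if $n$ is even, and $n+2j+1$ if $n$ is odd. So $\tau$ has $E$ edges.

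It remains to check condition (a) of Proposition~\ref{prop:mobile}. Each gate contains at most one edge of $\sigma$, except for the gate $c$ in the third case, all of whose edges are forks. Hence each edge of a circuit without forks has exactly one admissible continuation in $\sigma$. By transitivity such a circuit would contain all oriented edges of $\sigma$, including a fork.
\end{proof}

The patterns which are not covered form a short list.

\begin{lem}\label{lem:list}
Let $W$ be a pattern with an odd number $n\geq5$ of vertices, which contains neither a $4$-cycle nor two disjoint copies of $P_3$. Then $W$ is a windmill, the $5$-cycle, or the bull.
\end{lem}

\begin{proof}
Each component contains a $P_3$, so $W$ is connected. It is a windmill as soon as $W-c$ contains no $P_3$ for some vertex $c$. Let $p_1\ldots p_k$ be a longest path. Then $k\leq5$, and for $k=3$ the graph is a star.

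Let $k=4$. By maximality each vertex off the path is a leaf attached to $p_2$ or $p_3$. Say that one is attached to $p_2$. Then none is attached to $p_3$, or we would find two disjoint copies of $P_3$. An edge $p_1p_3$ would give a longer path, and $p_1p_4$ a $4$-cycle. So we can take $c=p_2$.

Let $k=5$ and $n\geq7$. A vertex off the path is adjacent neither to $p_1$ or $p_5$, by maximality, nor to $p_2$ or $p_4$, by hypothesis. So $W-\{p_1,p_2,p_4,p_5\}$ is connected and contains a $P_3$. Hence $\{p_1,p_2,p_4,p_5\}$ spans no $P_3$. Nor do the vertices off the path, and we can take $c=p_3$.

Let $k=n=5$. The chords $p_1p_4$ and $p_2p_5$ give $4$-cycles. The chord $p_1p_5$ gives the $5$-cycle and $p_2p_4$ gives the bull, and in both cases any further chord creates a $4$-cycle. Otherwise we can take $c=p_3$.
\end{proof}

\begin{prop}\label{prop:windmill}
Let $W=M(s,p,r)$ be a windmill with $2N-1\geq5$ vertices which is not exceptional. Then there is a good track over $W$ with $N$ edges.
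\end{prop}

\begin{proof}
As $s$ is even, either $s=0$, or $s=2$ and $r=0$. Put $m=N-1\geq2$. Call the center $c$ and the other gates $u_1,v_1,\ldots,u_m,v_m$, so that $u_i\sim c$ for all $i$ and $u_i\sim v_i$ for $i<m$. If $s=2$, then $u_m$ and $v_m$ are the two leaves adjacent to $c$. If $s=0$, then $u_m\sim v_m$, and if moreover $r\geq1$ we arrange that $v_1\sim c$.

The track has edges $b_0:c\to u_1$ and $b_i:v_i\to u_{i+1}$ for $1\leq i<m$, and a last edge $b_m$. The table defines $b_m$, a pointer $a$, and a circuit with edge set $R$.
\[
\begin{array}{c|c|c|c|c}
 & \text{case} & b_m & a & \text{circuit}\\ \hline
\text{(i)} & s=2,\ r=0 & v_m\to c & \bar b_m & b_0b_1\cdots b_{m-1}\\
\text{(ii)} & s=0,\ r=0 & v_m\to u_1 & \bar b_m & \bar b_{m-1}\cdots\bar b_1\bar b_0\\
\text{(iii)} & s=0,\ r\geq1 & v_m\to c & b_0 & \bar b_m\cdots\bar b_2\bar b_1
\end{array}
\]
In each case Lemma~\ref{lem:positive} applies and gives (P). In cases (i) and (ii) it also gives (W). In case (iii) it accounts for all edges of $W$ except $u_1v_1$ and the $u_ic$ with $2\leq i\leq m$. These are taken by the slides of $\bar b_m$ around $b_0\cdots b_{i-1}$.

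For (L), note that only one gate contains two edges. In cases (i) and (iii) these are $\bar b_m$ and $b_0$, and we can slide $\bar b_m$ around $b_0$ or around $b_0b_1$. The second gates are $c$ and $v_1$. In case (ii) the two edges are $\bar b_m$ and $\bar b_0$, and we can slide $\bar b_m$ around $\bar b_0$ or around $\bar b_0\bar b_1$. The second gates are $u_1$ and $u_2$. So (L) follows from Lemma~\ref{lem:choice}.
\end{proof}

The $5$-cycle is among the graphs realized in \cite{P3}. We include a short argument, since we need a good track.

\begin{prop}\label{prop:pentagon}
There is a good track with three edges over the $5$-cycle.
\end{prop}

\begin{proof}
Let the gates be $\Z/5\Z$, with $x\sim x+1$. Let $\tau_x$ have the edges
\[
A:x-2\to x,\qquad B:x-1\to x+1,\qquad C:x\to x+2 .
\]
The slide of $\bar A$ along $C$ to $x+1$ is, after renaming the edges, the morphism
\[
u:\tau_x\to\tau_{x+1},\qquad \bar A\mapsto BC,\quad B\mapsto A,\quad C\mapsto B .
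\]
So all the $\tau_x$ are equivalent. The transition matrix of $u$ is primitive, and $u$ takes the edge between $x+1$ and $x+2$. Hence a power of $u^5$ gives (P) and (W).

An illegal long turn has the form $(C\gamma,\bar A\gamma')$. By Lemma~\ref{lem:choice} it is legalized by $u$ unless $\gamma$ begins with $\bar B$. Symmetrically, it is legalized by the slide of $C$ along $\bar A$ to $x-1$, which leads to $\tau_{x-1}$, unless $\gamma'$ begins with $B$. Finally, the $u$-image of $(C\bar B\ldots,\bar AB\ldots)$ is $(\bar A\ldots,CA\ldots)$, which is legalized by a second application of $u$.
\end{proof}

\section{The exceptional graphs}\label{sec:exceptional}

In this section $W$ is connected with $2N-1$ vertices, and all tracks have $N$ edges. They are roses, in which one gate, the {\em double gate}, contains two edges and every other gate contains one.

Suppose that $W\cong\IW(\phi)$ for an ageometric iwip $\phi\in\Out(\FN)$. By \cite[Proposition~3.3]{P1}, some positive power of $\phi$ has a train track representative $f$ on the rose without periodic INPs. After passing to a further power, Proposition~\ref{prop:known} shows that $f$ is a positive self-morphism of a track $\tau$ over $W$, and that it takes every edge of $W$. The next two lemmas are versions of the ideal decomposition and of the birecurrency condition of \cite{P1}.

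\begin{lem}\label{lem:factor}
The map $f$ is a composition $\tau=\tau_0\to\tau_1\to\cdots\to\tau_k$ of slides along single edges, followed by an isomorphism $\tau_k\to\tau$. No $\tau_i$ has an edge which starts and ends at the same gate.
\end{lem}

\begin{proof}
Let $h:\tau'\to\tau$ be a morphism which is not an isomorphism, and hence not an immersion. Then the two edges $e,e'$ of the double gate have images with a non-trivial maximal common initial subpath. If this subpath were proper in both images, folding it would give an immersion into the rose from a graph with two vertices of valence at least $3$. This is impossible for a homotopy equivalence.

So $h(e')=h(e)\nu$, say, and $\nu$ is non-trivial as $h$ is $\pi_1$-injective. In particular $e'\neq\bar e$. Thus $h$ is the slide of $e'$ along $e$ to $o(\nu)$, followed by a morphism whose edge images have smaller total length. The first claim follows by induction. We have also seen that the double gate of $\tau_i$ is not of the form $\{e,\bar e\}$ for $i<k$, and $\tau_k\cong\tau_0$.
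\end{proof}

Since $f$ is positive, every edge of $\tau_0$ must be slid at some stage. We say that an edge, of $W$ or of a track, lies {\em inside} a set of gates if both its ends belong to this set.

\begin{lem}\label{lem:cover}
Let $S$ be a set of gates which meets every edge of $W$, and suppose that no edge of $\tau_i$ lies inside $S$. Then every edge of $W$ and every edge of $\tau_i$ has exactly one end in $S$.
\end{lem}

\begin{proof}
The image in $\tau_i$ of $f^j(e)$, for large $j$, is an admissible path which crosses each edge of $\tau_i$ at least twice, and has each edge of $W$ at least twice as a gate turn. If an edge of this path ends outside $S$, then the next edge starts in $S$, and so again ends outside $S$. From then on, all edges and gate turns of the path have exactly one end in $S$. This alternation sets in after any gate turn inside $S$, and after any edge inside the complement of $S$. So neither can occur twice, and hence neither exists.
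\end{proof}

\begin{prop}\label{prop:exceptional}
The graph $W$ is not exceptional.
\end{prop}

\begin{proof}
Suppose that $W=M(s,p,r)$ is an exceptional windmill with center $c$. Let $K$ be the set of all gates other than the $s$ leaves adjacent to $c$. We claim that in every $\tau_i$ both edges of the double gate lie inside $K$.

If not, the edges of $\tau_i$ inside $K$ form a matching. The edges of $W-c$ form a second matching on $K$. A union of two matchings is bipartite, so we can color $K$ with two colors in such a way that each edge of both matchings has ends of different colors. Let $S$ be the color class of $c$. It meets every edge of $W$, and no edge of $\tau_i$ lies inside it. By Lemma~\ref{lem:cover} the graph $W$ is bipartite, so $r=0$ and $s\geq4$. Moreover, each of the $N$ edges of $\tau_i$ has exactly one end outside $S$. But there are
\[
p+s=N-1+\frac s2>N
\]
gates outside $S$, and none of them is empty. This proves the claim.

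It follows that an edge of $\tau_0$ with an end outside $K$ is never slid, which is a contradiction.

Suppose now that $W$ is the bull, with triangle $x_1x_2x_3$ and leaves $y_1\sim x_1$ and $y_2\sim x_2$. As $W$ is not bipartite, Lemma~\ref{lem:cover} shows that every $\tau_i$ has an edge inside each of the sets
\[
\{x_1,x_2\},\qquad\{x_2,x_3,y_1\},\qquad\{x_1,x_3,y_2\}.
\]
So $\tau_0$ has an edge $b$ which joins $x_1$ and $x_2$. Consider the first stage at which $b$ is slid. By symmetry we may assume that it slides along an edge $x_1\to z$. The three edges must meet all five gates, so $z\in\{x_3,y_1,y_2\}$, and the third edge joins the other two of these gates. Only the third edge can lie inside $\{x_2,x_3,y_1\}$, so $z=y_2$. The only neighbor of $y_2$ is $x_2$. Hence after the slide $b$ starts and ends at $x_2$, contrary to Lemma~\ref{lem:factor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
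By Proposition~\ref{prop:known}, the ideal Whitehead graph of an ageometric iwip automorphism is a pattern of index at most $N-\frac32$. An exceptional graph of index $N-\frac32$ is connected with $2N-1$ vertices, and is excluded by Proposition~\ref{prop:exceptional}.

Conversely, let $W$ be a pattern with $n$ vertices and $\ell$ components which satisfies (1) or (2), and put $E=N-1+\ell$. By \eqref{eq:excess} we have $2E-n\geq2$ in case (1). In case (2) we have $2E-n=1$, so that $n\geq5$ is odd. There is a good track over $W$ with $E$ edges, and hence of rank $N$: it is given by Proposition~\ref{prop:generic} or else, in view of Lemma~\ref{lem:list}, by Proposition~\ref{prop:windmill} or \ref{prop:pentagon}. Proposition~\ref{prop:perturb} now provides the map $g$, and $W$ is realized by taking for $f$ the identity.
\end{proof}

Mosher and Pfaff \cite{MP} proved that the axis bundle of an ageometric iwip automorphism is a single axis if and only if its index is $N-\frac32$ and no component of its ideal Whitehead graph has a cut vertex. Every exceptional graph has a cut vertex, so we obtain:

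\begin{cor}
For $N\geq3$, the ideal Whitehead graphs of the ageometric iwip automorphisms of $\FN$ with a single axis are exactly the patterns of index $N-\frac32$ without cut vertices.
\qed
\end{cor}

\end{document}
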